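# A short proof of the optimal sample complexity of private identity and closeness testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary, self-contained proof of the tight sample complexity bounds for differentially private identity and closeness testing. The upper bounds come from one statistic, whose mean is bounded by computing a third moment. All four terms of the identity lower bound come from one estimate of a posterior mean. Neither argument separates sparse and dense sampling regimes. The non-private lower bounds are also proved in full.

## 1. The theorem and its history

Let $p,q$ be distributions on $k$ symbols. A test must accept with probability at least $0.9$ if $p=q$, and reject with probability at least $0.9$ if $d_{TV}(p,q)\ge\alpha$. In *identity testing*, $q$ is known and the test receives i.i.d. samples from $p$. In *closeness testing*, both distributions are unknown and the test receives equally many samples from each.

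A test is $(\varepsilon,\delta)$-private if the probabilities $P,P'$ of any output, on any two datasets differing in one sample, satisfy $P\le e^\varepsilon P'+\delta$. It is $\varepsilon$-private if $\delta=0$. Let $S_{\rm IT}$ and $S_{\rm CT}$ be the worst-case numbers of samples that $\varepsilon$-private tests need. Put

$$
\Pi=\max\left\{\frac1{\alpha\varepsilon},\ \frac{k^{1/3}}{\alpha^{4/3}\varepsilon^{2/3}},\ \frac{\sqrt k}{\alpha\sqrt\varepsilon}\right\}.
$$

**Theorem.** For all $k\ge2$, $0<\alpha\le1/2$ and $\varepsilon>0$, with absolute implied constants,

$$
S_{\rm IT}=\Theta\left(\frac{\sqrt k}{\alpha^2}+\Pi\right),
\qquad
S_{\rm CT}=\Theta\left(\frac{\sqrt k}{\alpha^2}+\frac{k^{2/3}}{\alpha^{4/3}}+\Pi\right).
$$

For $(\varepsilon,\delta)$-privacy, the same formulas hold with $\varepsilon+\delta$ in place of $\varepsilon$.

Zhang's thesis [Z21] treats several problems. We take as its main theorem the identity bound (its Theorem 4), which answers the first question in its abstract. We also prove the companion closeness bound (its Theorem 7).

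The condition $\alpha\le1/2$ is implicit in [Z21], whose hard instances have masses $(1\pm2\alpha)/k$. Some such condition is necessary, since at $\alpha=1$ an identity test only has to count the samples outside the support of $q$. Our upper bounds hold for all $\alpha\le1$.

### Previous proofs

Following [CDK17], and concurrently with the partial results of [ADR18], Acharya, Sun and Zhang [ASZ18] proved the identity bound. Their proof is the one in the thesis.

* The upper bound uses Goldreich's reduction to uniformity testing [G16]. It imports an expectation gap and a variance estimate from [DGPP18], and proves concentration in three ranges of the sample size.
* The lower bound imports Paninski's theorem [P08] and constructs three couplings. The hardest needs a stochastic domination lemma, a second-derivative estimate for binomial sums, and fractional moment bounds.

The closeness bound in [Z21] also imports the tester analysis of [DGKPP21] and the lower bound of [CDVV14].

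Parts of this have since been simplified. Canonne and Sun [CS22] proved the expectation gap of [DGKPP21] without Poissonization. They use Zolotarev's integral identity, estimates on the argument of the binomial characteristic function, and three cases. Kim [K26] removed a restriction from their lemma and showed that the $k^{2/3}$ term disappears when both distributions have masses $O(1/k)$.

For lower bounds, Kim [K26] and Hung [H26] use transport inequalities in related problems. Marton's inequality [M86], combined with Paninski's divergence calculation, can replace the hardest coupling. It gives the middle term of $\Pi$, and the other two terms still need their own arguments.

### What is new

The theorem is known, and the contribution is the proof. To my knowledge, the following arguments are new.

1. **The expectation gap (Lemma 1).** For a suitably chosen statistic, the gap follows from a third moment and Cauchy–Schwarz. One variance bound then makes this statistic optimal for both problems.
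2. **The identity lower bound (Lemma 4).** One estimate replaces all three couplings and Paninski's calculation.
3. **The extra closeness term (Section 4).** The same method gives the $k^{2/3}$ lower bound without Poissonization or moment matching.

Sections 2 and 3 contain the whole proof for identity testing.

### Tools

Besides the inequalities of Chebyshev, Jensen and Cauchy–Schwarz, we use three textbook facts.

* **Laplace mechanism** [DMNS06]. If replacing one sample changes $T$ by at most $2$, then adding Laplace noise of scale $2/\varepsilon$ to $T$ is $\varepsilon$-private. This noise has mean $0$ and variance $8/\varepsilon^2$.
* **Efron–Stein** [BLM13, Theorem 3.1]. If $T$ and $T_r$ are functions of independent variables, and $T_r$ does not depend on the $r$th variable, then $\operatorname{Var}T\le\sum_r\mathbb E(T-T_r)^2$.
* **Relative entropy.** It satisfies the chain rule, and $2d_{TV}^2\le \mathrm{KL}\le\chi^2$.

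Both halves of the proof lead to the function

$$
g(n)=\min\left\{n\alpha,\ \frac{n^{3/2}\alpha^2}{\sqrt k},\ \frac{n^2\alpha^2}{k}\right\}
=\frac{n^2\alpha^2}{\max\{n\alpha,\sqrt{nk},k\}}.
$$

It is increasing, $g(\Pi)=1/\varepsilon$, and $g(Cn)\ge Cg(n)$ for $C\ge1$. Hence, for $C\ge1$,

$$
n\ge C\Pi\ \Longrightarrow\ \varepsilon g(n)\ge C,
\qquad\qquad
\varepsilon g(n)\ge 1/C\ \Longrightarrow\ n\ge\Pi/C. \tag{1}
$$

## 2. Upper bounds

In this section we allow a domain of up to $2k$ symbols. Take $n$ samples from each of $p$ and $q$. Let $D_i$ be the count of symbol $i$ in the first sample minus its count in the second. Let $D'$ be an independent copy of $D$, computed from fresh samples. Define

$$
T=\sum_i h(D_i,D_i'),\qquad
h(x,y)=\operatorname{sgn}(xy)\min\{|x|,|y|\}=\frac{|x+y|-|x-y|}{2}.
$$

This is a variant of the split-sample statistic of [DGKPP21]. The function $h$ is symmetric, and

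$$
|h(x\pm1,y)-h(x,y)|\le\mathbf 1\{y\ne0\}. \tag{2}
$$

In particular, replacing one sample changes $T$ by at most $2$. Write

$$
d_i=n|p_i-q_i|,\qquad s_i=n(p_i+q_i),\qquad w_i=\sqrt{1+3s_i+d_i^2}.
$$

**Lemma 1 (mean).** If $p=q$, then $\mathbb ET=0$. In general,

$$
\mathbb ET\ge\frac14\sum_i\frac{d_i^2}{w_i}. \tag{3}
$$

If $d_{TV}(p,q)\ge\alpha$, then $\mathbb ET\ge g(n)/8$.

*Proof.* For $j\ge1$, let $\sigma_j(x)=\mathbf 1\{x\ge j\}-\mathbf 1\{x\le-j\}$. For integers $x,y$,

$$
h(x,y)=\sum_j\sigma_j(x)\sigma_j(y),\qquad
x=\sum_j\sigma_j(x),\qquad
x^3=\sum_j\bigl(j^3-(j-1)^3\bigr)\sigma_j(x).
$$

Fix $i$. Since $h(-x,-y)=h(x,y)$, we may assume $p_i\ge q_i$. Put $a_j=\mathbb E\sigma_j(D_i)$. This is zero when $p_i=q_i$, by symmetry. It is nondecreasing in $p_i$, because $\sigma_j$ is nondecreasing and $D_i$ is a difference of independent binomials. So $a_j\ge0$. Taking expectations and using $j^3-(j-1)^3\ge j^2$, we get

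$$
\mathbb Eh(D_i,D_i')=\sum_ja_j^2,\qquad
\sum_ja_j=d_i,\qquad
\sum_jj^2a_j\le\mathbb ED_i^3.
$$

The first of these identities is classical (see [BLRS94, LST13]). It shows that $\mathbb ET=0$ when $p=q$.

The variable $D_i$ is a sum of $n$ independent copies of some $\xi\in\{0,\pm1\}$ with $\mathbb E\xi^3=\mathbb E\xi=d_i/n$ and $\mathbb E\xi^2\le s_i/n$. Expanding the cube gives

$$
\mathbb ED_i^3\le n\,\mathbb E\xi^3+3n^2\,\mathbb E\xi^2\,\mathbb E\xi+n^3(\mathbb E\xi)^3\le d_iw_i^2.
$$

Thus $\sum_{j>2w_i}a_j\le d_i/4$. The other terms number at most $2w_i$ and sum to at least $3d_i/4$. By Cauchy–Schwarz,

$$
\sum_ja_j^2\ge\frac{(3d_i/4)^2}{2w_i}\ge\frac{d_i^2}{4w_i}.
$$

This proves (3).

For the last claim, let $d=\sum_id_i\ge2n\alpha$. Since $w_i\le1+\sqrt{3s_i}+d_i$ and $\sum_is_i=2n$, we have $\sum_iw_i\le2k+\sqrt{12nk}+d$. Apply Cauchy–Schwarz to (3), and use that $x^2/(c+x)$ increases in $x\geq 0$ for $c>0$:

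$$
\mathbb ET\ge\frac{d^2}{4\sum_iw_i}\ge\frac{n^2\alpha^2}{2k+\sqrt{12nk}+2n\alpha}\ge\frac{g(n)}8.\qquad\blacksquare
$$

The next lemma uses two ideas from [DGKPP21]: isolated samples contribute nothing, and excess variance can be charged to the mean.

**Lemma 2 (variance).** Let $v=\min\{n,\ n^2\sum_ip_iq_i\}$. Then $\operatorname{Var}T\le18(\mathbb ET+v)$.

*Proof.* Apply Efron–Stein to the $4n$ samples, with $T_r$ obtained by deleting sample $r$. By (2), deleting an occurrence of $i$ from $D$ changes $T$ by at most $\mathbf 1\{D_i'\ne0\}$. The vector $D'$ is independent of the deleted sample, and $\Pr(D_i'\ne0)\le\min\{1,s_i\}$. The same holds with $D$ and $D'$ exchanged. Therefore

$$
\operatorname{Var}T\le2\sum_is_i\min\{1,s_i\}.
$$

This is at most $4n$. Also $1\le w_i\le\sqrt5\max\{1,s_i\}$ and $s_i^2=d_i^2+4n^2p_iq_i$, so

$$
s_i\min\{1,s_i\}=\frac{s_i^2}{\max\{1,s_i\}}\le\sqrt5\left(\frac{d_i^2}{w_i}+4n^2p_iq_i\right).
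$$

Summing and using (3) gives $\operatorname{Var}T\le8\sqrt5\,(\mathbb ET+n^2\sum_ip_iq_i)$. Finally, $8\sqrt5<18$. $\blacksquare$

**The test.** Write $g=g(n)$. Add Laplace noise of scale $2/\varepsilon$ to $T$, and reject if the result is at least $g/16$. This test is $\varepsilon$-private.

By Lemma 1, an error under either hypothesis requires a deviation from the mean of at least $\frac12\max\{\mathbb ET,g/8\}$. By Chebyshev and Lemma 2, the error probability is at most

$$
\frac{4\,(18\,\mathbb ET+18v+8/\varepsilon^2)}{\max\{\mathbb ET,g/8\}^2}
=O\left(\frac1g+\frac v{g^2}+\frac1{(\varepsilon g)^2}\right). \tag{4}
$$

Take $n\ge C(\sqrt k/\alpha^2+\Pi)$ with $C\ge 1$. Then $\varepsilon g\ge C$ by (1), and the three terms defining $g$ satisfy

$$
n\alpha\ge\sqrt{Cn},\qquad
\frac{n^{3/2}\alpha^2}{\sqrt k}\ge C\sqrt n,\qquad
\frac{n^2\alpha^2}k\ge\frac{Cn}{\sqrt k}. \tag{5}
$$

**Identity.** As in [DK16], split symbol $i$ into $1+\lfloor kq_i\rfloor$ parts, and send each occurrence of $i$ to a uniformly random part. This preserves total variation distance, produces at most $2k$ symbols, and makes every mass of $q$ at most $1/k$. Simulate the samples from $q$ and run the test. Privacy is preserved, because for fixed preprocessing coins, neighbouring datasets remain neighbouring.

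Now $v\le\min\{n,n^2/k\}$, while (5) gives $g^2\ge C\min\{n,n^2/k\}\ge C$. So (4) is below $0.1$ for a large absolute constant $C$.

**Closeness.** Run the test directly, requiring also $n\ge Ck^{2/3}/\alpha^{4/3}$. Then $n^2\alpha^2/k\ge C\sqrt n$. Together with (5), this gives $g^2\ge Cn\ge C\max\{1,v\}$. Again (4) is below $0.1$.

**Approximate privacy.** An $(\varepsilon+\delta)$-private test is $(\varepsilon,\delta)$-private, since $P\le e^{\varepsilon+\delta}P'$ implies $e^\varepsilon P'\ge e^{-\delta}P\ge P-\delta$.

This proves all the upper bounds.

## 3. The lower bound for identity testing

Let $f(x)$ be the probability that an $(\varepsilon,\delta)$-private test rejects the dataset $x$. For neighbouring $x,x'$,

$$
f(x')\ge e^{-\varepsilon}(f(x)-\delta)\ge f(x)-\varepsilon-\delta.
$$

So changing one sample changes $f$ by at most $\eta=\varepsilon+\delta$. This is our only use of privacy. From now on, $\Pi$ and (1) are read with $\eta$ in place of $\varepsilon$.

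Put $m=\lfloor k/2\rfloor\ge k/3$ and use the domain $[m]\times\{\pm1\}$, leaving one symbol unused if $k$ is odd. A dataset then consists of a vector $J$ of indices and a vector $B$ of signs.

**Lemma 3.** Let $(J,B)$ have any distribution, and let $U$ be a vector of independent fair signs, independent of $(J,B)$. Put

$$
\Delta=\mathbb Ef(J,B)-\mathbb Ef(J,U),\qquad \beta_t=\mathbb E[B_t\mid J,B_{<t}].
$$

Then

$$
2\Delta^2\le\sum_t\mathbb E\beta_t^2
\qquad\text{and}\qquad
|\Delta|\le\frac\eta2\sum_t\mathbb E|\beta_t|.
$$

*Proof.* A sign of mean $\beta$ has $\chi^2$-divergence $\beta^2$ from a fair sign. By the chain rule, the relative entropy of $(J,B)$ with respect to $(J,U)$ is at most $\sum_t\mathbb E\beta_t^2$. Since $0\le f\le1$, the bound $2d_{TV}^2\le\mathrm{KL}$ gives the first claim.

For the second, replace $U_t$ by $B_t$ for $t=1,2,\dots$ in order. At step $t$, condition on $J,B_{<t},U_{>t}$. Then $f$ is a function $c_0+c_1b$ of the $t$th sign $b$, with $|c_1|\le\eta/2$. The replacement changes the conditional mean of $b$ from $0$ to $\beta_t$. So it changes $\mathbb Ef$ by at most $\frac\eta2\mathbb E|\beta_t|$. Sum over $t$. $\blacksquare$

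The second claim is Marton's sequential argument [M86], stopped before the usual application of Cauchy–Schwarz. That application would lose the sparse regime.

We use Paninski's instance [P08]. Let $q$ be uniform on $[m]\times\{\pm1\}$ and put $\theta=2\alpha\le1$. Draw independent fair signs $Z_1,\dots,Z_m$. Then draw $n$ samples $(J_t,B_t)$ from

$$
p_Z(j,b)=\frac{1+\theta Z_jb}{2m}.
$$

Every $p_Z$ is at distance $\alpha$ from $q$, while $(J,U)$ is an i.i.d. sample from $q$. A correct test therefore has $\Delta\ge0.8$. Let

$$
R_t=\#\{u<t:J_u=J_t\}.
$$

**Lemma 4.** We have $|\beta_t|\le\theta$ and $\mathbb E[\beta_t^2\mid J]\le\theta^4R_t$.

*Proof.* Condition on $J$ throughout. We have $\beta_t=\theta M$, where $M=\mathbb E[Z_{J_t}\mid B_{<t}]\in[-1,1]$. Only the $r=R_t$ earlier signs with index $J_t$ carry information about $Z_{J_t}$.

Given $Z_{J_t}=\pm1$, these signs have density $L_\pm=\prod_u(1\pm\theta B_u)$ with respect to $r$ fair signs. Their unconditional density is $L=(L_++L_-)/2$, and Bayes' rule gives $M=(L_+-L_-)/(2L)$. (Set $M=0$ where $L=0$.) Hence

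$$
L\sqrt{1-M^2}=\sqrt{L_+L_-}=(1-\theta^2)^{r/2}.
$$

Averaging over fair signs gives $\mathbb E\sqrt{1-M^2}=(1-\theta^2)^{r/2}$. By Jensen,

$$
1-\mathbb EM^2\ge(1-\theta^2)^r\ge1-\theta^2r.\qquad\blacksquare
$$

Put $\lambda=3n/k$, so that $\mathbb ER_t\le\lambda$. Jensen gives $\mathbb E\sqrt{R_t}\le\sqrt\lambda$. Because $R_t$ is a nonnegative integer, we also have $\mathbb E\sqrt{R_t}\le\mathbb ER_t\le\lambda$. Lemma 4 therefore gives

$$
\mathbb E\beta_t^2\le\theta^4\lambda,\qquad
\mathbb E|\beta_t|\le\min\{\theta,\ \theta^2\sqrt\lambda,\ \theta^2\lambda\}\le\frac{12\,g(n)}n.
$$

Substituting in Lemma 3 yields

$$
1.28\le\frac{48\,n^2\alpha^4}k\qquad\text{and}\qquad0.8\le6\eta\,g(n).
$$

The first inequality gives $n\ge\sqrt k/(7\alpha^2)$. By (1), the second gives $n\ge\Pi/8$. **This completes the proof for identity testing.**

## 4. The extra term for closeness testing

A closeness test gives an identity test by simulating the samples from $q$. So both lower bounds of Section 3 apply to it. It remains to show that a closeness test with $n$ samples from each distribution has $n=\Omega(k^{2/3}/\alpha^{4/3})$.

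Put $N=2n$ and $\bar p(j,b)=p(j,-b)$. Given $N$ samples from $p$, flip the signs of the last $n$ and run the closeness test. This distinguishes $p=\bar p$ from $d_{TV}(p,\bar p)\ge\alpha$. Let $f$ be the resulting rejection probability.

**The instance.** Following the idea of [BFRSW13, CDVV14, DK16], we hide the informative symbols among uninformative ones. Draw independent fair signs $Z_1,\dots,Z_m$ and independent uniform indices $V_1,\dots,V_{2N}\in[m]$. Each sample $t\le N$ gets an independent hidden label $\ell_t$, which is $0$ with probability $\alpha$ and otherwise uniform in $[2N]$.

* If $\ell_t=0$, draw a fresh uniform $J_t\in[m]$ and set $B_t=Z_{J_t}$.
* If $\ell_t\ne0$, set $J_t=V_{\ell_t}$ and draw a fresh fair sign $B_t$.

Given $(V,Z)$, the samples are i.i.d. from a distribution $p$ with $p(j,b)-\bar p(j,b)=\alpha Z_jb/m$. Thus $d_{TV}(p,\bar p)=\alpha$. Under the same conditioning, $(J,U)$ is an i.i.d. sample from the symmetric distribution $(p+\bar p)/2$. So again $\Delta\ge0.8$ in Lemma 3.

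**A collision is rarely informative.** For $u<t$, let $A_{ut}$ be the event that $\ell_u=\ell_t=0$ and $J_u=J_t$. Its probability is $\alpha^2/m$. We claim that

$$
\Pr(A_{ut}\mid J,B)\le\rho\,\mathbf 1\{J_u=J_t\},\qquad \rho=\frac{64N\alpha^2}m. \tag{6}
$$

Condition on the labels and values of all the other samples, and fix values $(j,b),(j,b')$ for samples $u,t$. The probability of getting these values with $\ell_u=\ell_t=0$ is at most $\alpha^2/m^2$.

At least $N$ nonzero labels $l$ are unused by the other samples, and for these labels $V_l$ is still uniform. Samples $u,t$ may share any one of them. So the total probability of the specified values is at least

$$
N\left(\frac{1-\alpha}{2N}\right)^2\cdot\frac1m\cdot\frac14\ge\frac1{64Nm}.
$$

Dividing, and then averaging over the other labels given $(J,B)$, proves (6).

**Conclusion.** Let $A_t=\bigcup_{u<t}A_{ut}$, and define $R_t$ as before. Given $J$, $B_{<t}$ and all labels, the sign $B_t$ is fair unless $A_t$ holds: outside $A_t$, it is either a fresh sign or a previously unused $Z_j$. With (6), this gives

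$$
|\beta_t|\le\Pr(A_t\mid J,B_{<t})\le\rho R_t.
$$

Given $A_{ut}$, the common index $J_u=J_t$ is uniform and independent of the other indices. So $\mathbb E[R_t\mid A_{ut}]\le1+N/m$. Multiplying the two bounds on $|\beta_t|$ and taking expectations, we obtain

$$
\mathbb E\beta_t^2\le\rho\,\mathbb E[R_t\mathbf 1_{A_t}]
\le\rho\sum_{u<t}\mathbb E[R_t\mathbf 1_{A_{ut}}]
\le\rho\,\frac{N\alpha^2}m\left(1+\frac Nm\right).
$$

Lemma 3 now yields

$$
1.28\le\frac{64N^3\alpha^4}{m^2}\left(1+\frac Nm\right).
$$

If $N\le m$, this gives $N^3\ge m^2/(100\alpha^4)$. If $N>m$, Section 3 already gives $N^3\ge mN^2=\Omega(k^2/\alpha^4)$. In both cases $n=\Omega(k^{2/3}/\alpha^{4/3})$. The theorem is proved. $\blacksquare$
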